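\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=25mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\NP}{\mathsf N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Mod}{\operatorname{\mathsf{mod}}}
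\newcommand{\Ker}{\operatorname{\mathsf{Ker}}}
\newcommand{\Coker}{\operatorname{\mathsf{Coker}}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Rational points of $g$-vector fans]{Rational points of $g$-vector fans and Demonet's conjecture for $2$-Calabi-Yau tilted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13F60, 16G20}
\keywords{cluster algebra, $\tau$-tilting theory, $g$-vector fan, Bongartz completion, Demonet's conjecture}

\begin{abstract}
We consider the $g$-vector fan of a skew-symmetrizable cluster algebra or of a $2$-Calabi-Yau tilted algebra. We prove that if the fan contains the rational points of an open set, then it contains the whole set and is locally finite there. In particular, rational points are dense in the complement of the fan. The proof uses no classification. It rests on Bongartz completion and on a weighted count of $c$-vectors which is the same for all green paths with given ends. We deduce Demonet's lattice point conjecture, the second brick-Brauer-Thrall conjecture and Enomoto's semibrick conjecture for all $2$-Calabi-Yau tilted algebras. These include the finite dimensional Jacobian algebras of arbitrary quivers with potential, with loops and $2$-cycles allowed.
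\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The cluster monomials of a cluster algebra \cite{fz1} are parametrized by their $g$-vectors \cite{fz4}, which are the lattice points of a simplicial fan \cite{ghkk}. The $\tau$-rigid pairs over a finite dimensional algebra \cite{air} give a fan of the same kind \cite{dij}. In both theories, the normal vectors of the walls are the $c$-vectors. Cao, Gyoda and Yurikusa \cite{cgy} showed that their signs single out the Bongartz completion of every cone.

The fan of a finite dimensional algebra is complete exactly when the algebra is $\tau$-tilting finite \cite{asai}. Demonet \cite[Question 3.49]{dem} asked whether it is enough that the fan contains all \emph{lattice} points, and the affirmative answer is now known as Demonet's conjecture. Lattice points matter because they are the points which carry projective presentations. Mousavand and Paquette \cite{mp} recently proved that a lattice point outside the fan produces infinitely many stable modules of one dimension. Hence Demonet's conjecture implies the second brick-Brauer-Thrall conjecture of \cite{mou,stv}. It also implies Enomoto's semibrick conjecture \cite{eno,asai26}. The difficulty is that the cones might accumulate only at irrational points. For abstract unimodular fans this does happen: one can subdivide a quadrant along the continued fraction of an irrational number.

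The conjecture is known for special biserial algebras \cite{stv} and for some other classes; see \cite{pfe}, and see \cite{sch} for recent progress on the brick conjectures. The results closest to ours are due to Haerizadeh and Yurikusa \cite{hy}, who proved it for finite dimensional Jacobian algebras of non-degenerate potentials, and to Yurikusa \cite{yur}, who proved its analogue for cluster algebras. In those settings finite type is governed by the Dynkin classification of \cite{fz2}. No such classification is available once loops or $2$-cycles occur. Moreover, those results concern the fan as a whole, and do not describe its complement near a given point.

In this paper, we prove a local form of the conjecture for all skew-symmetrizable cluster algebras and all $2$-Calabi-Yau tilted algebras: \emph{if the $g$-vector fan contains the rational points of an open set, then every point of that set has a neighborhood covered by finitely many cones} (see Theorem \ref{thm:main}). Thus every point outside the fan is a limit of rational points outside the fan. This may be compared with the density of weighted multicurves among measured laminations.

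The proof has three steps. First, we show that a rational segment whose rational points lie in the fan is covered by finitely many cones (see Lemma \ref{lem:segment}). This yields many finite green paths. Second, we attach to a green path and a point a weighted count of $c$-vectors, and we prove that it does not depend on the path (see Theorem \ref{thm:count}). For modules, this bounds the number of layers in the filtrations of $\tau$-rigid modules by torsion submodules. Third, the bound produces a rational quadratic form with a local minimum at the point under consideration, and this forces the point into the fan. The second step is a tropical counterpart of Nakanishi's dilogarithm identities \cite{nak} and of their Hamiltonian formulation \cite{gnr}. We prove it directly, since we need it for fans which do not come from an exchange matrix. Our use of Newton polytopes follows \cite{bkt,fei,cao}.

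We give two applications. The three conjectures above hold for every $2$-Calabi-Yau tilted algebra (see Theorem \ref{thm:demonet}). For a cluster algebra, we determine the closure of the set of rational points outside the fan (see Theorem \ref{thm:closure}). We do not settle Demonet's conjecture for arbitrary finite dimensional algebras. Only the second step is missing there (see Remark \ref{rem:general}).

Throughout, $\langle-,-\rangle$ is the standard inner product on $\RR^n$, $p=(1,\dots,1)$ and $[a]_+=\max(a,0)$. We write $x\le y$ (resp., $x<y$) if the inequality holds in every coordinate.

\section{$\tau$-tilting theory}

Let $A$ be a basic finite dimensional algebra with $n$ simple modules over an algebraically closed field $K$. We write $\Mod A$ for the category of finitely generated right modules, $\tau$ for the Auslander-Reiten translation and $\nu$ for the Nakayama functor. The dimension vector of $X$ is $[X]\in\ZZ^n$, and $\hom(X,Y)=\dim_K\Hom_A(X,Y)$.

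\subsection{The $g$-vector fan}
A \emph{$\tau$-rigid pair} $(M,P)$ consists of a module $M$ and a projective module $P$ such that $\Hom_A(M,\tau M\oplus\nu P)=0$. It is \emph{$\tau$-tilting} if it has $n$ non-isomorphic indecomposable summands. If $P^1\to P^0$ is a minimal projective presentation of $M$, the \emph{$g$-vector} of $(M,P)$ is the class of $P^0$ minus the class of $P^1\oplus P$, written in the basis of indecomposable projectives.

\begin{theorem}[{\cite[Sections 2 and 5]{air}, \cite[Section 6]{dij}, \cite[Section 4.1]{cgy}}]\label{thm:taufan}\leavevmode
\begin{itemize}
\item[(i)] The $g$-vectors of the indecomposable summands of a basic $\tau$-tilting pair form a basis of $\ZZ^n$. The cones spanned by these bases, with their faces, form a fan $\Delta(A)$. Taking $g$-vectors is a bijection from the isomorphism classes of $\tau$-rigid pairs to the lattice points in the support of $\Delta(A)$.
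\item[(ii)] The vectors of the dual basis, called \emph{$c$-vectors}, are non-negative or non-positive. Suppose that basic $\tau$-tilting pairs $(M,P)\ne(M',P')$ share a summand $(\bar M,\bar P)$ with $n-1$ indecomposable summands. If the $c$-vector of $(M,P)$ at the remaining summand is non-negative, then $\Fac M'=\Fac\bar M\subsetneq\Fac M$.
\item[(iii)] Every basic $\tau$-rigid pair is a summand of a basic $\tau$-tilting pair, its \emph{Bongartz completion}, whose $c$-vectors at the remaining summands are non-negative.
\end{itemize}
\end{theorem}

For a lattice point $x$ in the support, let $(M_x,P_x)$ be the $\tau$-rigid pair with $g$-vector $x$, and put $N_x=\tau M_x\oplus\nu P_x$. The formula of Auslander and Reiten \cite[Theorem 1.4]{ar} reads
\begin{equation}\label{eq:AR}
\langle x,[X]\rangle=\hom(M_x,X)-\hom(X,N_x)\qquad(X\in\Mod A).
\end{equation}

\subsection{Newton polytopes}
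For a lattice point $y$ in the support of $\Delta(A)$, let $\NP(y)$ be the convex hull of the dimension vectors of the submodules of $N_y$. The next lemma is standard, cf. \cite{fei}.

\begin{lemma}\label{lem:modpoly}
Let $x,y,y'$ be lattice points in the support of $\Delta(A)$.
\begin{itemize}
\item[(i)] We have $\hom(M_x,N_y)=\max\{\langle x,v\rangle\mid v\in\NP(y)\}$.
\item[(ii)] If $y+y'$ lies in the support, then $\NP(y+y')\subseteq\NP(y)+\NP(y')$. Equality holds if $y$ and $y'$ lie in a common cone.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $L\subseteq N_y$, formula \eqref{eq:AR} gives $\langle x,[L]\rangle\le\hom(M_x,L)\le\hom(M_x,N_y)$. Both inequalities are equalities when $L$ is the trace of $M_x$ in $N_y$.

(ii) The dimension vectors of the submodules of a direct sum are the sums of those of the summands. This proves the last assertion. Let $f_y$ be the direct sum of $P_y\to0$ and a minimal projective presentation of $M_y$, so that $N_y=\Ker\nu f_y$. Write $f_y\oplus f_{y'}\colon R^1\to R^0$. The source and the target of $f_{y+y'}$ have no common summand \cite[Proposition 2.5]{air}. So adding an identity map to $f_{y+y'}$ gives some $h\in\Hom_A(R^1,R^0)$ with $\Ker\nu h=N_{y+y'}$. As $h$ is a presilting complex, its orbit under the automorphism groups of $R^1$ and $R^0$ is dense \cite[Section 3]{df}.

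Fix $v\in\ZZ^n$. The maps $f\colon R^1\to R^0$ such that $\Ker\nu f$ has a submodule of dimension vector $v$ form an invariant subset. It is closed, since the quiver Grassmannians of $\nu R^1$ are projective. Hence it contains $f_y\oplus f_{y'}$ whenever it contains $h$.
\end{proof}

\subsection{$2$-Calabi-Yau tilted algebras}
Let $\Ccal$ be a Hom-finite Krull-Schmidt $2$-Calabi-Yau triangulated $K$-category with a basic cluster tilting object $T$. The algebra $A=\End_\Ccal(T)$ is called \emph{$2$-Calabi-Yau tilted}. Its quiver may have loops and $2$-cycles. Put $H=\Hom_\Ccal(T,-)$. Every $X\in\Ccal$ fits into a triangle $T_1\to T_0\to X\to T_1[1]$ with $T_0,T_1\in\add T$. Its \emph{index} $\ind X\in\ZZ^n$ is the class of $HT_0$ minus the class of $HT_1$.

\begin{theorem}\label{thm:2cy}
The following statements hold.
\begin{itemize}
\item[(i)] \textup{(\cite{kr}, \cite[Theorem 4.1]{air})} The functor $H\colon\Ccal\to\Mod A$ is full. The index is a bijection from the isomorphism classes of rigid objects to the lattice points in the support of $\Delta(A)$, and $HX=M_{\ind X}$ for rigid $X$. Basic cluster tilting objects correspond to basic $\tau$-tilting pairs.
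\item[(ii)] \textup{(\cite[Proposition 2.1]{dk})} Let $U$ be cluster tilting and $X$ rigid. There is a triangle $U_1\to U_0\to X\to U_1[1]$ in which $U_0,U_1\in\add U$ have no common indecomposable summand.
\item[(iii)] \textup{(\cite[Sections 2 and 3]{palu})} There is a skew-symmetric integer matrix $\Omega$ such that every triangle $X\to Y\xrightarrow{\varphi}Z\to X[1]$ satisfies
\[
\ind Y-\ind X=\ind Z-\Omega\,[\Coker H\varphi].
\]
\end{itemize}
\end{theorem}

In (iii), $\Omega$ is the matrix of Palu's antisymmetric form. Its $(j,k)$-entry is $\dim\operatorname{Ext}^1_A(S_j,S_k)-\dim\operatorname{Ext}^1_A(S_k,S_j)$, where $S_1,\dots,S_n$ are the simple modules.

\section{Cluster algebras}

Let $B$ be an $n\times n$ skew-symmetrizable integer matrix. Fix a positive integer diagonal matrix $S=\mathrm{diag}(s_1,\dots,s_n)$ such that $SB$ is skew-symmetric. We consider the cluster algebra with initial exchange matrix $B$ and principal coefficients, in the conventions of \cite{fz4}.

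\subsection{$c$-vectors, $g$-vectors and $F$-polynomials}
A seed $t$ has an exchange matrix $(b_{ij;t})$, $g$-vectors $g_{j;t}$, $c$-vectors $c_{j;t}$ and $F$-polynomials $F_{j;t}\in\ZZ[u_1,\dots,u_n]$.

\begin{theorem}\label{thm:clusterfan}
The following statements hold.
\begin{itemize}
\item[(i)] \textup{(\cite{ghkk,nz})} Each $c$-vector is non-negative or non-positive. The vectors $g_{j;t}$ form a basis of $\ZZ^n$, with dual basis $s_j^{-1}Sc_{j;t}$. The cones spanned by these bases, with their faces, form a fan $\Delta(B)$. The lattice points of its support are in bijection with the cluster monomials. Each $F$-polynomial has non-negative coefficients and constant term $1$.
\item[(ii)] \textup{(\cite[Theorem 10]{cl})} The seeds containing given cluster variables are connected by mutations which keep these variables.
\item[(iii)] \textup{(\cite[Theorem 4.15]{cgy})} Every subset of a cluster is contained in a cluster, its \emph{Bongartz completion}, whose $c$-vectors at the remaining cluster variables are non-negative.
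\item[(iv)] \textup{(\cite[Sections 5 and 6]{fz4})} If $t'=\mu_k(t)$ and $c_{k;t}\ge0$, then
\begin{gather*}
g_{k;t'}=-g_{k;t}+\sum_i[-b_{ik;t}]_+\,g_{i;t},\qquad \sum_i b_{ik;t}\,g_{i;t}=Bc_{k;t},\\
F_{k;t}F_{k;t'}=u^{c_{k;t}}\prod_iF_{i;t}^{[b_{ik;t}]_+}+\prod_iF_{i;t}^{[-b_{ik;t}]_+}.
\end{gather*}
\end{itemize}
\end{theorem}

\subsection{Newton polytopes}
For a lattice point $y$ in the support of $\Delta(B)$, let $F_y$ be the $F$-polynomial of the cluster monomial with $g$-vector $y$. Let $\NP(y)$ be the image under $S$ of the Newton polytope of $F_y$.

\begin{theorem}\label{thm:clusterpoly}
Let $y,y'$ be lattice points in the support of $\Delta(B)$.
\begin{itemize}
\item[(i)] \textup{(\cite{ghkk})} If $y+y'$ lies in the support, then $F_yF_{y'}-F_{y+y'}$ has non-negative coefficients.
\item[(ii)] \textup{(\cite{cao})} The points $y,y'$ lie in a common cone if and only if the \emph{$F$-invariant}
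\[
\max_{v\in\NP(y)}\langle y',v\rangle+\max_{v\in\NP(y')}\langle y,v\rangle
\]
is zero.
\end{itemize}
\end{theorem}

Statement (i) combines the following results of \cite{ghkk}. Cluster monomials are theta functions, and theta functions have non-negative coefficients. Moreover, $\vartheta_y\vartheta_{y'}$ is a non-negative, possibly infinite, combination of theta functions in which $\vartheta_{y+y'}$ has coefficient $1$.

\section{Rational points of $g$-vector fans}

\subsection{A common framework}
Let $\Delta$ be a fan in $\RR^n$, not necessarily finite. A point of its support is called \emph{rigid}. The \emph{carrier} of a rigid point is the smallest cone containing it. Two rigid points are \emph{compatible} if they lie in a common cone. The $n$-dimensional cones are called \emph{chambers}.

\begin{definition}[$F$-fan]\label{def:Ffan}
An \emph{$F$-fan} is a fan $\Delta$ together with a lattice polytope $0\in\NP(y)\subseteq\RR^n_{\ge0}$ for each rigid lattice point $y$, subject to the conditions below. We write
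\[
e(y,x)=\max\{\langle x,v\rangle\mid v\in\NP(y)\}\ge0\qquad(x\in\RR^n).
\]
\begin{itemize}
\item[(F1)] Each chamber is spanned by a basis $g_1,\dots,g_n$ of $\ZZ^n$, and each vector of the dual basis $c_1,\dots,c_n$ is non-negative or non-positive. The cone $\RR^n_{\ge0}$ is a chamber, and $\NP(y)=\{0\}$ for $y\ge0$.
\item[(F2)] Each cone $Z$ is a face of a chamber in which $c_j\ge0$ whenever $g_j\notin Z$.
\item[(F3)] If $y,y',y+y'$ are rigid lattice points, then $\NP(y+y')\subseteq\NP(y)+\NP(y')$. Equality holds if $y,y'$ are compatible.
\item[(F4)] Rigid lattice points $x,y$ are compatible if and only if $e(x,y)=e(y,x)=0$.
\end{itemize}
\end{definition}

We extend $\NP(y)$ and $e(y,x)$ to rigid rational points $y$ by homogeneity. For a chamber $U$ spanned by $g_1,\dots,g_n$, define $d_U\colon\RR^n\to\RR^n$ by
\begin{equation}\label{eq:dU}
\langle g_j,d_U(x)\rangle=-e(g_j,x)\qquad(j=1,\dots,n).
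\end{equation}
This map is continuous, positively homogeneous and piecewise linear.

Suppose that two chambers $U\ne U'$ share the facet of $U$ opposite to $g_k$. If $c_k\ge0$, we call $U\to U'$ a \emph{green step} with \emph{normal} $c_k$. A \emph{green path} is a finite sequence of consecutive green steps.

\begin{definition}[Skew $F$-fan]
An $F$-fan is \emph{skew} if there is a skew-symmetric rational matrix $\Omega$ with the following property.
\begin{itemize}
\item[(F5)] For each green step $U\to U'$ with normal $c$, there is a positive integer $m$, its \emph{weight}, such that $m\Omega c\in\ZZ^n$ and
\[
d_{U'}(x)=d_U(x)+m\,\big[\langle x-\Omega\, d_U(x),c\rangle\big]_+\,c
\]
for all rigid lattice points $x$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:cluster}
For every skew-symmetrizable matrix $B$, the fan $\Delta(B)$ is a skew $F$-fan.
\end{proposition}

\begin{proof}
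Conditions (F1)--(F4) follow from Theorems \ref{thm:clusterfan} and \ref{thm:clusterpoly}. Put $\Omega=-BS^{-1}$, which is skew-symmetric. By Theorem \ref{thm:clusterfan} (i) and (ii), a green step $U\to U'$ is a mutation $t'=\mu_k(t)$ with $c_{k;t}\ge0$, and its normal is $c=s_k^{-1}Sc_{k;t}$. Put $m=s_k$. Then $m\Omega c=-Bc_{k;t}$ is integral.

Let $x\in\RR^n$, and put $d=d_U(x)$, $f_i=e(g_{i;t},x)$ and $f'_k=e(g_{k;t'},x)$. Taking Newton polytopes in the last formula of Theorem \ref{thm:clusterfan} (iv), we get
\[
f'_k=-f_k+\sum_i[-b_{ik;t}]_+f_i+[\Lambda]_+,\qquad\text{where }\Lambda=\langle x,Sc_{k;t}\rangle+\sum_ib_{ik;t}f_i.
\]
By \eqref{eq:dU} and the second formula, $\Lambda=m\langle x,c\rangle-\langle Bc_{k;t},d\rangle=m\langle x-\Omega d,c\rangle$. By the first formula, $f'_k=-\langle g_{k;t'},d\rangle+[\Lambda]_+$. Therefore $d_{U'}(x)-d$ is orthogonal to $g_{i;t}$ for $i\ne k$ and pairs with $g_{k;t'}$ to $-[\Lambda]_+$. Since $\langle g_{k;t'},c\rangle=-1$, it equals $[\Lambda]_+c$.
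\end{proof}

\begin{proposition}\label{prop:algebra}
For every basic finite dimensional algebra $A$, the fan $\Delta(A)$ is an $F$-fan. If $A$ is $2$-Calabi-Yau tilted, then it is skew.
\end{proposition}

\begin{proof}
Conditions (F1)--(F4) follow from Theorem \ref{thm:taufan} and Lemma \ref{lem:modpoly}. For a chamber $U$ with $\tau$-tilting pair $(M,P)$, let $t_UX$ be the torsion submodule of a module $X$ with respect to the torsion class $\Fac M$. Put $f_UX=X/t_UX$. For each generator $g_j$ of $U$, the module $M_{g_j}$ is torsion and $N_{g_j}$ is torsionfree. So \eqref{eq:AR} and Lemma \ref{lem:modpoly} (i) give $\langle g_j,[f_UM_x]\rangle=-\hom(M_x,N_{g_j})=-e(g_j,x)$. That is,
\begin{equation}\label{eq:quotient}
d_U(x)=[f_UM_x]\qquad\text{for every rigid lattice point }x.
\end{equation}

Now let $A=\End_\Ccal(T)$, and take $\Omega$ from Theorem \ref{thm:2cy} (iii). We use the same letter for a chamber and for its cluster tilting object. Let $U\to U'$ be a green step with normal $c$. Write $U=\bar U\oplus Y$, where $\bar U$ is the summand shared with $U'$. By Theorem \ref{thm:taufan} (ii), the torsion class of $U'$ is $\Fac H\bar U$, and the module $L=f_{U'}HY$ is non-zero. It receives no non-zero map from $H\bar U$, and it is a quotient of $HY$. By \eqref{eq:AR}, $[L]$ is orthogonal to the indices of the summands of $\bar U$. Hence $[L]=mc$ for a positive integer $m$.

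Let $X$ be rigid with index $x$, and take a triangle $U_1\to U_0\xrightarrow{\varphi}X\to U_1[1]$ as in Theorem \ref{thm:2cy} (ii). The map $\varphi$ is a right $\add U$-approximation, and $H$ is full. So every map from a summand of $HU$ to $HX$ factors through $H\varphi$. It follows that
\[
t_UHX=H\varphi(HU_0)\qquad\text{and}\qquad t_{U'}HX=H\varphi(t_{U'}HU_0).
\]
The first equality, Theorem \ref{thm:2cy} (iii) and \eqref{eq:quotient} give $\ind U_0-\ind U_1=x-\Omega\,d_U(x)$. Since $U_0$ and $U_1$ have no common summand, the multiplicity of $Y$ in $U_0$ is
\[
a=[\langle x-\Omega\,d_U(x),c\rangle]_+.
\]
The two equalities together give
\[
t_UHX/t_{U'}HX\cong\Coker(f_{U'}HU_1\to f_{U'}HU_0).
\]
We have $f_{U'}HU_0\cong L^a$. If $a>0$, then $U_1\in\add\bar U$, so $f_{U'}HU_1=0$. Thus the cokernel is $L^a$ in all cases, and $d_{U'}(x)-d_U(x)=amc$.
\end{proof}

\subsection{Rational segments and green paths}
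In this subsection, $\Delta$ is any $F$-fan.

\begin{lemma}\label{lem:basic}
Let $y$ be a rigid rational point.
\begin{itemize}
\item[(i)] If $x\le x'$, then $e(y,x)\le e(y,x')$. If $y'\ge y$ is rigid and rational, then $e(y',x)\le e(y,x)$.
\item[(ii)] There is $\varepsilon>0$ such that $\langle y,v\rangle\le-\varepsilon\langle p,v\rangle$ for all $v\in\NP(y)$.
\item[(iii)] For each chamber $U$, we have $e(y,x)\ge-\langle y,d_U(x)\rangle$, with equality if $y\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\NP(y)\subseteq\RR^n_{\ge0}$, and $\NP(y')\subseteq\NP(y)+\NP(y'-y)=\NP(y)$.

(ii) Take the chamber given by (F2) for the carrier of $y$. The coordinates $\langle y+\varepsilon p,c_j\rangle$ are positive for small $\varepsilon>0$, so this chamber contains $y+\varepsilon p$. By (F4), $e(y,y+\varepsilon p)=0$.

(iii) The equality follows from (F3) and \eqref{eq:dU}. In general, choose a rational point $z\in U$ with $z-y\in U$. Then $e(y,x)\ge e(z,x)-e(z-y,x)=-\langle y,d_U(x)\rangle$.
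\end{proof}

\begin{lemma}\label{lem:segment}
Let $x,y$ be lattice points such that $ax+by$ is rigid for all integers $a,b\ge0$. Then $\RR_{\ge0}x+\RR_{\ge0}y$ is covered by finitely many cones of $\Delta$.
\end{lemma}

\begin{proof}
We first prove
\begin{equation}\label{eq:descent}
e(x,x+y)\le[e(x,y)-1]_+\qquad\text{and}\qquad e(x+y,x)\le[e(y,x)-1]_+.
\end{equation}
The first inequality holds because $\langle x,v\rangle\le-1$ for each non-zero vertex $v$ of $\NP(x)$, by Lemma \ref{lem:basic} (ii).

For the second, put $a_k=e(y+kx,x)\in\ZZ_{\ge0}$ for $k\ge0$. By (F3), $2a_k\le a_{k-1}+a_{k+1}$. Choose $v_k\in\NP(y+kx)$ with $\langle x,v_k\rangle=a_k$, and write $v_k=v'_k+v''_k$ with $v'_k\in\NP(y)$ and $v''_k\in k\NP(x)$. Lemma \ref{lem:basic} (ii) gives $\varepsilon>0$, independent of $k$, such that
\[
\varepsilon\langle p,v''_k\rangle\le-\langle x,v''_k\rangle\le\langle x,v'_k\rangle\le a_0.
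\]
So the vectors $v_k$ are bounded. By the same lemma, $\langle y+kx,v_k\rangle\le0$, so $ka_k\le-\langle y,v_k\rangle$ is bounded. Thus $a_k=0$ for large $k$. A convex sequence of non-negative integers which is eventually zero decreases strictly until it vanishes. This proves \eqref{eq:descent}.

We now use induction on $e(x,y)+e(y,x)$. If this number is zero, then $x$ and $y$ are compatible. Otherwise, by \eqref{eq:descent} and symmetry, it is smaller for both pairs $(x,x+y)$ and $(y,x+y)$. The cones spanned by these two pairs cover the given one.
\end{proof}

For the rest of this subsection, let $\Ocal\subseteq\RR^n$ be a convex open set all of whose rational points are rigid. Let $\eta<\eta'$ be rational points of $\Ocal$. By Lemma \ref{lem:segment}, finitely many rational points cut the segment $[\eta,\eta']$ into open pieces on which the carrier is constant. The span of each such carrier contains $\eta'-\eta>0$. By (F1), no $c_j$ is orthogonal to this vector. So \emph{each open piece lies in the interior of a chamber}. In particular, the rational points lying in the interior of a chamber are dense in $\Ocal$.

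\begin{lemma}\label{lem:star}
Let $\theta\in\Ocal$ be rigid with carrier $Z$. There are chambers $U^+,U^-$ containing $Z$ such that $\theta\pm\varepsilon p$ lies in the interior of $U^\pm$ for small $\varepsilon>0$. Moreover, the carrier of every rigid point sufficiently close to $\theta$ contains $Z$.
\end{lemma}

\begin{proof}
Choose a rational point $\xi\in\Ocal$ with carrier $Z$. Applying the preceding paragraph to a segment through $\xi$ in the direction $p$, we get chambers $U^\pm\supseteq Z$ whose interiors contain $\xi\pm\varepsilon p$ for small $\varepsilon>0$. With respect to the generators of $U^\pm$, the coordinates of $\pm p$ outside $Z$ are then positive. So $\xi$ can be replaced by $\theta$.

Choose rational points $\eta<\theta<\eta'$ with $\eta\in U^-$ and $\eta'\in U^+$. Let $\zeta\in\Ocal$ be rational with $\eta<\zeta<\eta'$. By Lemma \ref{lem:basic} (i),
\[
e(\xi,\zeta)\le e(\xi,\eta')=0\qquad\text{and}\qquad e(\zeta,\xi)\le e(\eta,\xi)=0.
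\]
So $\zeta$ is compatible with $\xi$. The same holds for $\zeta-\varepsilon\xi$ when $\varepsilon>0$ is small and rational. Hence the carrier of $\zeta=(\zeta-\varepsilon\xi)+\varepsilon\xi$ contains $Z$. This extends to all rigid $\zeta\in\Ocal$ with $\eta<\zeta<\eta'$, since such a point is a limit of rational points with the same carrier.
\end{proof}

\begin{proposition}\label{prop:green}
Let $\eta<\eta'$ be rational points of $\Ocal$ lying in the interiors of chambers $U$ and $U'$, respectively. Then there is a green path from $U'$ to $U$.
\end{proposition}

\begin{proof}
We use induction on the largest codimension of the carrier of a point of $[\eta,\eta']$. It suffices to join the chambers $U^+$ and $U^-$ which contain the open pieces just above and just below a subdivision point $\xi$. Let $Z$ be the carrier of $\xi$. If $Z$ has codimension $0$, then $U^+=U^-$. If it has codimension $1$, then $U^+\to U^-$ is a green step, because $\eta'-\eta>0$.

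Suppose that the codimension is at least $2$. Choose rational points $\zeta<\zeta'$ close to $\xi$, in the interiors of $U^-$ and $U^+$, whose images in $\RR^n/\spn Z$ are linearly independent. Then $[\zeta,\zeta']$ misses $\spn Z$. By Lemma \ref{lem:star}, the carriers of its points contain $Z$ properly. So the induction hypothesis applies to this segment.
\end{proof}

\subsection{A weighted count of $c$-vectors}
This subsection is linear algebra. Let $\Omega$ be a skew-symmetric rational matrix. Let $\gamma=((c_t,m_t))_{t=1}^N$ be a sequence of primitive vectors $c_t\in\ZZ^n$ and positive integers $m_t$ with $m_t\Omega c_t\in\ZZ^n$. Define continuous functions on $\RR^n$ by $d_0=0$ and
\begin{equation}\label{eq:rec}
\lambda_t(x)=\langle x-\Omega\,d_{t-1}(x),c_t\rangle,\qquad d_t(x)=d_{t-1}(x)+m_t[\lambda_t(x)]_+\,c_t.
\end{equation}
Put
\[
d_\gamma=d_N\qquad\text{and}\qquad w_\gamma(x)=\sum_{t\,:\,\lambda_t(x)>0}m_t.
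\]

\begin{theorem}\label{thm:count}
Let $\gamma,\gamma'$ be two such sequences, with $d_\gamma=d_{\gamma'}$ on a convex open set $\Ocal$. Then $w_\gamma-w_{\gamma'}$ is constant on the complement in $\Ocal$ of finitely many hyperplanes.
\end{theorem}

\begin{proof}
Consider an open cone on which $\lambda_1,\dots,\lambda_{t-1}$ are linear and do not vanish. There $d_{t-1}$ is linear, and $x\mapsto x-\Omega d_{t-1}(x)$ is a composite of maps $v\mapsto v-m_s\langle v,c_s\rangle\Omega c_s$. These maps are integral, and they have determinant $1$ since $\langle\Omega c_s,c_s\rangle=0$. So $\lambda_t$ is a \emph{primitive} integral linear form on this cone. By induction, there is a finite arrangement of rational linear hyperplanes such that, on each of its regions, all the functions $\lambda_t$ of both sequences are primitive linear forms without zeros.

Let $R,R'$ be two regions with a common facet, defined by a primitive linear form $\ell$. For the sequence $\gamma$, let $D_t,L_t$ be the linear maps which agree with $d_t,\lambda_t$ on $R$. Let $\alpha_t=1$ if $\lambda_t>0$ on $R$, and $\alpha_t=0$ otherwise. Define $D'_t,L'_t,\alpha'_t$ in the same way for $R'$. Consider the bilinear forms
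\[
J_t(x,x')=\langle x,D'_tx'\rangle-\langle x',D_tx\rangle-\langle\Omega D_tx,D'_tx'\rangle.
\]
We have $D_tx=D_{t-1}x+ac_t$ and $D'_tx'=D'_{t-1}x'+a'c_t$, where $a=m_t\alpha_tL_t(x)$ and $a'=m_t\alpha'_tL'_t(x')$. Since $\Omega$ is skew-symmetric,
\begin{align*}
J_t(x,x')-J_{t-1}(x,x')&=a'\langle x-\Omega D_{t-1}x,c_t\rangle-a\langle x'-\Omega D'_{t-1}x',c_t\rangle\\
&=m_t(\alpha'_t-\alpha_t)\,L_t(x)L'_t(x').
\end{align*}
If $\alpha_t\ne\alpha'_t$, then the continuous function $\lambda_t$ vanishes on the common facet. By primitivity, $L_t=\pm\ell$ and $L'_t=\pm\ell$. The two signs agree, because both $\lambda_t$ and $\ell$ change sign across the facet. Summing over $t$, we obtain
\begin{equation}\label{eq:jump}
J_N(x,x')=\big(w_\gamma(R')-w_\gamma(R)\big)\,\ell(x)\ell(x').
\end{equation}

If $R$ and $R'$ both meet $\Ocal$, then $J_N$ is determined by the restriction of $d_\gamma$ to $\Ocal$. So $w_\gamma$ and $w_{\gamma'}$ have the same jump from $R$ to $R'$. Any two regions meeting $\Ocal$ are joined by a chain of such pairs, since $\Ocal$ is convex and open.
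\end{proof}

\begin{example}[Type $B_2$]
Take $B=\left[\begin{smallmatrix}0&1\\-2&0\end{smallmatrix}\right]$ and $S=\mathrm{diag}(2,1)$, so that $\Omega=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. There are two green paths from the positive to the negative quadrant. The short one has normals $(0,1),(1,0)$ and weights $1,2$. The long one has normals $(1,0),(2,1),(1,1),(0,1)$ and weights $2,1,2,1$. For $x=(-2,3)$, the values $\lambda_t(x)$ are $3,1$ along the short path and $-2,-1,1,1$ along the long one. Both paths give $d_\gamma(x)=(2,3)$ and $w_\gamma(x)=3$.
\end{example}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\Delta$ be the $g$-vector fan of a skew-symmetrizable cluster algebra or of a $2$-Calabi-Yau tilted algebra, or more generally any skew $F$-fan. Let $\Ocal\subseteq\RR^n$ be an open set all of whose rational points are rigid. Then every point of $\Ocal$ has a neighborhood covered by finitely many cones of $\Delta$.
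\end{theorem}

\begin{proof}
By Propositions \ref{prop:cluster} and \ref{prop:algebra}, we may work with a skew $F$-fan. We may also assume that $\Ocal$ is convex. Let $\theta\in\Ocal$. In Steps 1--3 we show that $\theta$ is rigid.

Choose rational points $\eta^+,\eta_1,\eta_2,\dots$ of $\Ocal$, lying in the interiors of chambers $U^+,U_1,U_2,\dots$, such that
\[
\eta_1<\eta_2<\cdots<\theta<\eta^+\qquad\text{and}\qquad\lim_{j\to\infty}\eta_j=\theta.
\]
Put $\Ocal'=\{x\in\Ocal\mid x<\eta^+\}$. By Lemma \ref{lem:basic} (i) and (F4), if a chamber $U$ contains a rational point $\eta$, then
\begin{equation}\label{eq:vanish}
d_U(x)=0\qquad\text{for all }x\le\eta.
\end{equation}
In particular, $d_{U^+}=0$ on $\Ocal'$.

We identify a green path $\gamma$ starting at $U^+$ with its sequence of normals and weights. By (F5), homogeneity and continuity, the function $d_t$ of \eqref{eq:rec} agrees on $\Ocal'$ with $d_U$, where $U$ is the chamber reached after $t$ steps. By Proposition \ref{prop:green}, there are green paths from $U^+$ to each $U_j$ and from $U_{j+1}$ to $U_j$. In particular, $d_{U_j}\ge0$ on $\Ocal'$.

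\smallskip
\emph{Step 1: the sequence $d_{U_j}(\theta)$ is eventually constant.} Fix a green path $\gamma_0$ from $U^+$ to $U_1$, and let $w_0$ be the sum of its weights. Given $j$, let $\gamma$ be a green path from $U^+$ to $U_1$ passing through $U_j,U_{j-1},\dots,U_2$. Then $d_\gamma=d_{U_1}=d_{\gamma_0}$ on $\Ocal'$. By \eqref{eq:vanish}, these functions vanish on the non-empty open set $\{x\in\Ocal'\mid x<\eta_1\}$. As the normals are non-negative, $w_\gamma$ and $w_{\gamma_0}$ vanish there as well.

By Theorem \ref{thm:count}, $w_\gamma=w_{\gamma_0}\le w_0$ on a dense subset of $\Ocal'$. The conditions $\lambda_t>0$ are open, so $w_\gamma(\theta)\le w_0$. Each $i<j$ with $d_{U_{i+1}}(\theta)\ne d_{U_i}(\theta)$ requires a step of $\gamma$ between $U_{i+1}$ and $U_i$ with $\lambda_t(\theta)>0$. Hence there are at most $w_0$ such indices $i$, and this bound does not depend on $j$.

\smallskip
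\emph{Step 2: a quadratic form.} Let $V$ be the smallest rational subspace of $\RR^n$ containing $\theta$. A rational linear form which vanishes at $\theta$ vanishes on $V$. Each function $e(g,-)$ is a maximum of finitely many integral linear forms, and those attaining the maximum at $\theta$ agree on $V$. Therefore $d_{U_j}$ agrees, on some neighborhood of $\theta$ in $V$, with a rational linear map $V\to\RR^n$. Such a map is determined by its value at $\theta$. By Step 1, it is the same map $L$ for all large $j$. Consider the rational quadratic form
\[
q(x)=\langle x,Lx\rangle\qquad(x\in V).
\]
For large $j$, Lemma \ref{lem:basic} (iii) gives $\langle\eta_j,L\theta\rangle=-e(\eta_j,\theta)\le0$. Letting $j\to\infty$, we get $q(\theta)\le0$.

Now fix one large $j$. Choose an open neighborhood $W\subseteq V\cap\Ocal'$ of $\theta$ in $V$, on which $d_{U_j}=L$ and $x>\eta_j$. Let $x\in W$ be rational. By Lemma \ref{lem:star}, $x-\varepsilon p$ is compatible with $x$ for a small rational $\varepsilon>0$. By Lemma \ref{lem:basic} (iii), we have $0=e(x-\varepsilon p,x)\ge-\langle x-\varepsilon p,Lx\rangle$. That is,
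\begin{equation}\label{eq:positive}
q(x)\ge\varepsilon\langle p,Lx\rangle,\qquad\text{where }Lx\ge0.
\end{equation}
By continuity, $q\ge0$ on $W$. So $\theta$ is a local minimum of $q$, and hence lies in the radical of $q$. The radical is a rational subspace of $V$, so it equals $V$. Thus $q=0$.

\smallskip
\emph{Step 3: $\theta$ is rigid.} Let $x\in W$ be rational. Since $q=0$, \eqref{eq:positive} gives $d_{U_j}(x)=Lx=0$, and so $e(\eta_j,x)=0$. As $\eta_j<x$, we also have $e(x,\eta_j)\le e(x,x)=0$. By (F4), $x$ is compatible with the interior point $\eta_j$ of $U_j$, which means that $x\in U_j$. These points $x$ accumulate at $\theta$, so $\theta\in U_j$.

\smallskip
\emph{Step 4: local finiteness.} We now know that all points of $\Ocal$ are rigid. We use induction on the codimension of the carrier $Z$ of $\theta$, the case of a chamber being clear. Let $\Sigma$ be a small sphere centered at $\theta$ in an affine subspace through $\theta$ complementary to $\spn Z$. By Lemma \ref{lem:star}, the carriers of the points of $\Sigma$ contain $Z$ properly. By induction and compactness, finitely many cones cover $\Sigma$. Those which meet $\Sigma$ contain $Z$, and their images cover $\RR^n/\spn Z$. Since $\theta$ lies in the relative interior of $Z$, they cover a neighborhood of $\theta$.
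\end{proof}

\begin{corollary}\label{cor:dense}
Let $\Delta$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(i)] Every non-rigid point is a limit of non-rigid rational points.
\item[(ii)] If every lattice point is rigid, then $\Delta$ is finite.
\end{itemize}
\end{corollary}

\begin{proof}
Statement (i) is immediate. For (ii), apply the theorem to $\Ocal=\RR^n$ at the origin. Then finitely many cones cover $\RR^n$, so there are only finitely many chambers.
\end{proof}

\section{Applications}

\subsection{Application to brick-Brauer-Thrall conjectures}
A \emph{brick} is a module whose endomorphism algebra is $K$, and a \emph{semibrick} is a set of bricks with no non-zero maps between distinct members. For $\theta\in\RR^n$, a non-zero module $X$ is \emph{$\theta$-stable} if $\langle\theta,[X]\rangle=0$ and $\langle\theta,[L]\rangle<0$ for all non-zero proper submodules $L$. We count modules up to isomorphism.

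\begin{theorem}[{\cite{mp}}]\label{thm:mp}
Let $A$ be a finite dimensional algebra over an algebraically closed field. If some lattice point lies outside $\Delta(A)$, then there is a weight $\theta$ for which $A$ has infinitely many $\theta$-stable modules of the same dimension.
\end{theorem}

\begin{theorem}\label{thm:demonet}
For a $2$-Calabi-Yau tilted algebra $A=\End_\Ccal(T)$, the following statements are equivalent.
\begin{itemize}
\item[(a)] $A$ is $\tau$-tilting finite, that is, $\Ccal$ has finitely many basic cluster tilting objects.
\item[(b)] Every lattice point lies in $\Delta(A)$, that is, is the index of a rigid object of $\Ccal$.
\item[(c)] For each $\theta$, there are only finitely many $\theta$-stable modules of each dimension.
\item[(d)] There are only finitely many bricks of each dimension.
\item[(e)] Every semibrick is finite.
\end{itemize}
\end{theorem}

\begin{proof}
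By \cite{dij}, (a) implies that there are only finitely many bricks, and hence implies (d) and (e). The $\theta$-stable modules form a semibrick, so each of (d) and (e) implies (c). By Theorem \ref{thm:mp}, (c) implies (b). By Corollary \ref{cor:dense} (ii), (b) implies (a).
\end{proof}

The implications from (b), (c), (d) and (e) to (a) are, respectively, Demonet's conjecture, Pfeifer's stable second Brauer-Thrall conjecture \cite{pfe}, the second brick-Brauer-Thrall conjecture and Enomoto's conjecture for $A$.

\begin{corollary}
These four conjectures hold for every finite dimensional Jacobian algebra of a quiver with potential. The quiver may have loops and $2$-cycles, and the potential may be degenerate.
\end{corollary}

\begin{proof}
Such an algebra is $2$-Calabi-Yau tilted by \cite{amiot}; see \cite[Appendix]{ky} for completed Jacobian algebras.
\end{proof}

\begin{remark}\label{rem:general}
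Let $A$ be an arbitrary finite dimensional algebra whose fan contains all lattice points. By Proposition \ref{prop:green}, there is a green path from $\RR^n_{\ge0}$ to $\RR^n_{\le0}$, so $A$ has a maximal green sequence. By Lemma \ref{lem:segment}, $A$ is $\tau$-tilting finite if $n\le2$.

In the proof of Theorem \ref{thm:main}, condition (F5) served only for Step 1 and for the inequality $d_{U_j}\ge0$. The latter holds for every algebra, by \eqref{eq:quotient}. By \eqref{eq:quotient} and continuity, the conclusion of Step 1 holds as soon as the number of distinct submodules $t_UM$ is bounded, where $M$ is any $\tau$-rigid module and $U$ runs along any green path. So the general case of Demonet's conjecture is equivalent to the existence of such a bound for each $A$ as above. We do not know how to obtain it without the skew-symmetric form.
\end{remark}

\subsection{Application to cluster algebras}

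\begin{theorem}\label{thm:closure}
Let $B$ be a skew-symmetrizable matrix and $\theta\in\RR^n$. The following statements are equivalent.
\begin{itemize}
\item[(a)] $\theta$ is not a limit of rational points lying outside $\Delta(B)$.
\item[(b)] $\theta$ is an interior point of the support of $\Delta(B)$.
\item[(c)] $\theta$ lies in $\Delta(B)$, and freezing the cluster variables which span its carrier gives a cluster algebra of finite type.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (b) implies (a). When $\theta$ is rigid, let $Z$ be its carrier. By Theorem \ref{thm:clusterfan} (ii), the clusters of the frozen cluster algebra correspond to the chambers containing $Z$.

Assume (a). By Theorem \ref{thm:main}, finitely many chambers cover a neighborhood of $\theta$. Every chamber containing $Z$ is one of them, so (c) holds.

Assume (c). The images in $\RR^n/\spn Z$ of the chambers containing $Z$ form a finite family of full-dimensional cones. By mutation, each facet is shared by two of them, lying on opposite sides. So their union is closed, and its boundary lies in finitely many subspaces of codimension $2$. The union is therefore the whole space, and (b) follows.
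\end{proof}

For $\theta=0$, this recovers the characterization of finite type in \cite{yur}, without using the classification of \cite{fz2}.

\end{document}
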